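\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Qbar}{{\overline{\mathbb Q}}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\GG}{{\mathcal G}}
\newcommand{\Gt}{{\widetilde G}}
\newcommand{\eps}{{\varepsilon}}
\newcommand{\la}{\lambda}
\newcommand{\isom}{\cong}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\len}{\operatorname{len}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\newcommand{\Case}[1]{\medskip\noindent{\bf\boldmath Case #1.}}

\newtheorem{Proposition}{Proposition}[section]
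\newtheorem{Theorem}[Proposition]{Theorem}
\newtheorem{Corollary}[Proposition]{Corollary}
\newtheorem{Lemma}[Proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Proposition]{Remark}

\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\arraystretch}{1.3}

\begin{document}
\title[Congruences of elliptic curves at every level]
{Equations and Picard numbers for moduli \\ of congruent elliptic
curves at every level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  For every $N \ge 3$ we give explicit equations over $\Q$ for the
  surfaces that parametrise pairs of $N$-congruent elliptic curves.
  We prove closed formulae for their geometric Picard numbers, and for
  the Mordell-Weil ranks of their fibrations over the $j$-line. We also
  find the least amount by which the Picard number grows on reduction
  modulo a good prime not dividing $N$.
\end{abstract}

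\maketitle

\section{Introduction}

Fix an integer $N \ge 3$ and a unit $\eps \in (\Z/N\Z)^\times$. An
{\em $N$-congruence of power $\eps$} between elliptic curves $E$ and
$E'$ is a Galois equivariant isomorphism $\phi : E[N] \to E'[N]$ with
$e_N(\phi P,\phi Q) = e_N(P,Q)^\eps$, where $e_N$ is the Weil pairing.
The triples $(E,E',\phi)$ are parametrised by a surface $Z(N,\eps)$
over $\Q$, and those with $E$ fixed by a curve $X_E(N,\eps)$. The
generic fibre of the map $j(E)$ on $Z(N,\eps)$ is the curve
$X_{\mathcal E}(N,\eps)$ over $\Q(T)$, where
\[ {\mathcal E} : \quad y^2 = x^3 + Tx + T. \]

Kani and Schanz \cite[Theorems 2--4]{KS} gave closed formulae for the
geometric genus $p_g(N,\eps)$ and the Chern numbers of a smooth model,
and hence for its Hodge numbers. They showed that $Z(N,\eps)$ is
rational precisely when $p_g = 0$, which for $\eps = 1$ means $N \le 8$.
Eleven of the remaining surfaces are elliptic, and the others are of
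general type. Fisher \cite{F1} found Weierstrass equations over $\Q(T)$
for the eleven elliptic surfaces, and used them to compute the
Mordell-Weil ranks and geometric Picard numbers. Equations are also
known for $Z(N,-1)$ with $N \le 11$ by Kumar \cite{Ku}, for $N = 13,17$
by Fisher \cite{F2}, \cite{F3}, and for $N = 12,14$ and two cases with
$N = 15$ by Frengley \cite{Fr1}, \cite{Fr2}. These results come from
computer calculations, carried out one level at a time.

We determine a birational model, the Picard number and the Mordell-Weil
ranks for all $N$ and $\eps$. Since there is in general no elliptic
fibration, we use the fibration over the $j$-line in its place.

Let $E$ be an elliptic curve over a field $k$ of characteristic $0$.
The odd functions $u : E[N] \to \overline{k}$ form a vector space
defined over $k$. If $E$ is in short Weierstrass form then we obtain
coordinates over $k$ by writing $u = y \sum_{i<n} u_i x^i$, where $2n$
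is the number of $P \in E[N]$ with $2P \ne 0$. For $P,Q,P+Q \ne 0$ we put
\begin{gather*}
s(P,Q) = u(P) + u(Q) - u(P+Q), \qquad
X(P) = \frac{1}{N^2-4} \sum_{Q \ne 0,-P} s(P,Q)^2, \\
Y(P) = \frac{1}{N^2-3} \sum_{Q \ne 0,-P} s(P,Q) \big(X(P) - X(Q)\big).
\end{gather*}
The sign convention for $e_N$ is the one in Lemma~\ref{lem:fourier}.

\begin{Theorem}
\label{thm1}
The linear and quadratic equations
\begin{align}
\label{lin} \textstyle\sum_{Q \in E[N]} e_N(P,Q)^\eps u(Q) &= N u(P), \\
\label{quad} X(P) + X(Q) + X(P+Q) &= s(P,Q)^2
\end{align}
have as their common zero set a geometrically irreducible projective
curve, birational over $k$ to $X_E(N,\eps)$. Away from the images of
the cusps, the congruence attached to $u$ is $\phi(P) = (X(P),Y(P))$.
Taking $E = {\mathcal E}$ gives a birational model over $\Q$ for
$Z(N,\eps)$.
\end{Theorem}

The group $G = \SL_2(\Z/N\Z)$ acts on the space of cusp forms
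$S_2(\Gamma(N))$. Let $\la(N)$ be the number of irreducible
constituents, counted with multiplicity, of the part of this space that
comes from newforms without complex multiplication (CM).

\begin{Theorem}
\label{thm2}
Let $S$ be any smooth projective model of $Z(N,\eps)$, and let $J$ be
the Jacobian of $X_{\mathcal E}(N,\eps)$.
\begin{enumerate}
\item The geometric Picard number of $S$ is
\[ \rho(S) = h^{1,1}(S) - 2 p_g(N,1) + \la(N). \]
In particular $h^{1,1} - \rho$ does not depend on $\eps$.
\item The rank of $J(\Qbar(T))$ is
$\la(N) + 2p_g(N,-\eps) - 2p_g(N,1)$.
\item The rank of $J(\Q(T))$ is
\[ \sum_{\substack{M \mid N \\ M \ge 5}} \Bigg(
\frac{M^2}{24} \prod_{p \mid M} \Big(1 - \frac{1}{p^2}\Big)
+ \sum_{d \mid M} \frac{\varphi(M/d)}{2} \sum_{a \in (\Z/d\Z)^\times}
\Big( \frac12 - \Big\langle \frac{\eps a^2}{d} \Big\rangle \Big) \Bigg), \]
where $\langle x \rangle$ is the representative of $x \bmod \Z$ in $(0,1]$.
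\end{enumerate}
\end{Theorem}

To state the formula for $\la(N)$, write $N = 2^i N'$ with $N'$ odd, and
put $c(N) = \frac38, \frac12, \frac14, 0$ for $i = 0$, $1$, $2$ and
$i \ge 3$ respectively. Let $\nu_k(N)$ be the number of
$t \in (\Z/N\Z)^\times$ with $t^2 = -k$. Let $\psi$ be the
multiplicative function with $\psi(p^n) = p^{n-1}(p+1)$, except that
$\psi(2) = 2$ and $\psi(4) = 5$.

The letter $D$ always denotes the discriminant of an imaginary quadratic
field. This field has class number $h_D$, has $w_D$ units, and has
quadratic character $\chi_D$. For $D \mid N$ we put
$a_D(N) = \prod_{p^n \| N} a_D(p^n)$, where
\[ a_D(p^n) = \begin{cases}
\psi(p^n) & \text{if } \chi_D(p) = 1, \\
\psi(p^n) + 2 \sum_{j=0}^{n-1} \psi(p^j) & \text{if } \chi_D(p) = -1, \\
2(p^n-1)/(p-1) & \text{if $p$ is odd and } p \mid D, \\
\max(2, \, 5 \cdot 2^{n-2} - 4) & \text{if $p = 2$ and } 4 \,\|\, D, \\
3 \cdot 2^{n-2} - 4 & \text{if $p = 2$ and } 8 \mid D.
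\end{cases} \]
Let $b_{-3}(N)$ be the number of square roots of $1$ in $\Z/N\Z$. If $N$
has $k$ distinct prime factors, let $b_{-4}(N)$ be $2^{k+1}$ when
$16 \mid N$, and $2^k$ otherwise. Let $b_D(N) = 0$ for $D < -4$.

\begin{Theorem}
\label{thm3}
For all $N \ge 3$ we have
\begin{align*}
\la(N) = 1 + \frac{(N-6)\psi(N)}{24} &- c(N) \nu_1(N')
 - \frac{\nu_2(N)}{4} - \frac{\nu_3(N)}{6} \\
&- \sum_{D \mid N} \frac{h_D}{w_D} \big( a_D(N) - b_D(N) \big).
\end{align*}
\end{Theorem}

Some values are listed in Table~\ref{tab1}. For $N \le 8$ all three rows
are zero. The values for $N \le 12$ recover the eleven Picard numbers in
\cite[Tables 1 and 2]{F1}.

\begin{table}[ht]
\caption{The difference $h^{1,1} - \rho$ for $Z(N,\eps)$}
\label{tab1}
\small\setlength{\arraycolsep}{3.5pt}
$\begin{array}{c|cccccccccccccccc}
N & 9&10&11&12&13&14&15&16&17&18&19&20&21&22&23&24 \\ \hline
\la(N) & 1&2&2&1&4&4&4&4&8&8&10&12&13&13&15&13 \\
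p_g(N,1) & 1&2&2&1&4&4&4&4&10&8&14&12&15&17&23&13 \\
h^{1,1}-\rho & 1&2&2&1&4&4&4&4&12&8&18&12&17&21&31&13
\end{array}$
\end{table}

The proof of Theorem~\ref{thm2} has the following consequences.

\begin{Corollary}
\label{cor}
Let $S$ be a smooth projective model of $Z(N,\eps)$ over $\Q$.
\begin{enumerate}
\item We have $\rho(S) = h^{1,1}(S)$ if and only if $N \le 8$.
\item Let $p \nmid N$ be a prime of good reduction for $S$, and $\rho_p$
the geometric Picard number of the reduction. Then
$\rho_p \ge \rho(S) + \la(N)$. Equality holds for all
$p \equiv 1 \pmod{N}$ outside a set of density zero.
\item Any smooth projective model of the Humbert surface of discriminant
$N^2$ has $h^{1,1} - \rho = p_g(N,1) - \la(N)$.
\end{enumerate}
\end{Corollary}

\begin{Remark}
For $(N,\eps) = (10,1)$, $(10,3)$, $(11,1)$ Fisher
\cite[Section 4]{F1} found no prime $p < 150$ with $\rho_p = \rho = 28$.
He suspected a general obstruction, like that of Charles \cite{Ch} for
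K3-surfaces. Since $\la(10) = \la(11) = 2$, part (ii) supplies it.
Part (iii) gives a check on Theorem~\ref{thm3}. The Humbert surface is
rational for $N \le 16$ and $N = 18,20,24$ by \cite[Theorem 1.1]{Fr3}.
So $\la(N) = p_g(N,1)$ at these levels, in agreement with
Table~\ref{tab1}.
\end{Remark}

\begin{Remark}
The quadrics~\eqref{quad} are modelled on those of Borisov, Gunnells and
Popescu \cite{BGP} for $X_1(p)$, and on Khuri-Makdisi's use \cite{Kh} of
weight one Eisenstein series as slopes of chords. Our models are much
larger than the ones known for small $N$, and we do not claim that the
equations generate the ideal of the curve.

The description of $Z(N,\eps)$ as a quotient of a product of curves is
taken from \cite{KS}. Kani \cite{Ka} studied the endomorphisms over $\Q$
of the relevant Jacobians. We recall that he has also stated rank
formulae at prime level in lectures, and we claim no novelty for
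Theorem~\ref{thm2} at prime level. In that case the Tate module of the
Jacobian of $X_E(N,\eps)$ is described by Studnia \cite{St}, and the
appearance of the class number goes back to Hecke.
\end{Remark}

Theorem~\ref{thm1} is proved in Section~\ref{sec:eqns}. After some group
theory in Section~\ref{sec:reps}, we prove Theorem~\ref{thm2} and
Corollary~\ref{cor} in Section~\ref{sec:pic}, and Theorem~\ref{thm3} in
Section~\ref{sec:la}. None of the proofs uses a computer.

\section{Equations for $X_E(N,\eps)$}
\label{sec:eqns}

The following lemma is classical; compare \cite{Kh}.

\begin{Lemma}
\label{lem:fourier}
Let $E$ be in short Weierstrass form. There is a unique odd function
$u_E$ on $E[N]$ for which $s(P,Q)$ is the slope of the chord (or
tangent) through $P$ and $Q$. It satisfies
$\sum_Q e_N(P,Q) u_E(Q) = N u_E(P)$.
\end{Lemma}

\begin{proof}
Two such functions differ by a homomorphism $E[N] \to \overline{k}$, and
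so are equal. For the rest we may take $E = \C/\Lambda$, with Weierstrass
functions $\sigma$ and $\zeta$. Let $\eta$ be the real-linear extension
of the quasi-period map, and put $Z = \zeta - \eta$. By the addition
formula for $\zeta$ we may take $u_E(P) = -Z(P)$ for $P \ne 0$. We
normalise the Weil pairing as
$e_N(P,Q) = \exp(N\eta(P)Q - N\eta(Q)P)$. For $P \ne 0$ the functions
\[ \sum_{Q \in E[N]} e_N(P,Q) Z(z+Q) \quad \text{ and } \quad
N e^{-N\eta(P)z} \frac{\sigma(Nz+P)}{\sigma(Nz)\sigma(P)} \]
are meromorphic, with poles only on $E[N]$, and a simple pole of residue
$1$ at $0$. Translation by $Q$ multiplies both by $e_N(P,Q)^{-1}$.
They are therefore equal, and we compare constant terms at $z = 0$.
The case $P = 0$ is trivial.
\end{proof}

Write $M = E[N]$. If $\phi : M \to E'[N]$ is an isomorphism of power
$\eps$, then $u = u_{E'} \circ \phi$ satisfies~\eqref{lin}. The
$x$-coordinates of the non-zero points of $E'[N]$ sum to zero, as do the
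$y$-coordinates. Summing the chord formulae over $Q$ therefore shows
that $(X(P),Y(P)) = \phi(P)$, and so \eqref{quad} holds. This gives an
injective morphism, defined over $k$, from the non-cuspidal part of
$X_E(N,\eps)$ to projective space. Let $C_\eps$ be its image.

\begin{Lemma}
\label{lem:cubic}
Let $u$ be any solution of~\eqref{quad}, and put $\phi(P) = (X(P),Y(P))$.
There is a cubic $F = x^3 + a'x + b'$ such that, whenever
$P,Q,R \in M$ are non-zero with sum zero, a line of slope $s(P,Q)$ cuts
out the points $\phi(P), \phi(Q), \phi(R)$, with multiplicity, on the
curve $y^2 = F(x)$.
\end{Lemma}

\begin{proof}
Note that $X$ is even, $Y$ is odd, and $s(P,Q) = u(P) + u(Q) + u(R)$.
Let $P_1, \ldots, P_4$ be non-zero points with sum zero and with
$P_i + P_j \ne 0$ for $i \ne j$. We abbreviate to $X_i$, $Y_i$, $s_{ij}$,
and put $\sigma = \sum u(P_i) = s_{12} + s_{34}$. By~\eqref{quad},
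\[ \sigma(2 s_{12} - \sigma) = s_{12}^2 - s_{34}^2
   = X_1 + X_2 - X_3 - X_4. \]
Subtracting two relations of this kind gives, for distinct $i,j,k$,
\begin{equation}
\label{four}
\sigma (s_{ij} - s_{ik}) = X_j - X_k.
\end{equation}
It follows that
$s_{12}(X_1 - X_2) + s_{23}(X_2 - X_3) + s_{31}(X_3 - X_1) = 0$. This
also holds if $P_1 + P_2 + P_3 = 0$, since the three slopes are then
equal. So $s(P,Q)(X(P) - X(Q))$ is a $1$-cocycle on the simplicial join
of the discrete sets $\{\pm P\}$, $P \ne 0$. There are at least three
such sets, so the join is simply connected. The cocycle is therefore the
coboundary of a function, which after adding a constant is odd. Summing
over $Q$ identifies this function as $Y$. Thus
\[ Y(P) - Y(Q) = s(P,Q) (X(P) - X(Q)), \]
and $\phi(P), \phi(Q), \phi(R)$ lie on a line $y = L_{P,Q}(x)$ of slope
$s(P,Q)$. By~\eqref{quad} the cubic
\[ F_{P,Q} = L_{P,Q}^2 + (x - X(P))(x - X(Q))(x - X(R)) \]
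has no $x^2$ term. We must show that it is independent of $P$ and $Q$.

For $P_1, \ldots, P_4$ as above, let $X_0 = X(P_1 + P_2)$. Then
$L_{12} + L_{34} = \sigma (x - X_0)$, and so $F_{12} - F_{34}$ is the
product of $x - X_0$ and
\[ \sigma (L_{12} - L_{34}) + (x - X_1)(x - X_2) - (x - X_3)(x - X_4). \]
This second factor must be constant. Its value at $x = X_1$ is
\[ (X_1 - X_3) \big( \sigma(s_{13} - s_{34}) - (X_1 - X_4) \big), \]
which is zero by~\eqref{four}. Hence $F_{12} = F_{34}$. Since also
$F_{-P,-Q} = F_{P,Q}$, the cubic attached to a triple $P,Q,R$ is
determined by any one of its members, up to sign. Any two non-zero points
that are not opposite belong to a common triple, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Let $u \ne 0$ satisfy~\eqref{quad}, and let $E'$ be the curve
$y^2 = F(x)$. Let $H$ consist of $0$ and those $P$ for which $\phi(P)$ is
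a smooth point. By Lemma~\ref{lem:cubic}, $H$ is a subgroup of $M$, and
$\phi$ embeds it in the smooth locus of $E'$.

If $E'$ is smooth then $\phi : M \isom E'[N]$ and
$u = u_{E'} \circ \phi$, so $u$ lies on some $C_{\eps'}$. If $E'$ has a
cusp then $H = 0$ and $X = 0$. Then $s = 0$, giving the contradiction
$u = 0$.

Suppose that $E'$ has a node. We scale $u$ so that the node is
$(\frac13,0)$. If $t$ is the slope of the line joining a point to the
node, then $(t+1)/(t-1)$ identifies the smooth locus with
${\mathbb G}_m$. So $H$ is cyclic. For $0 \ne P \in H$ and $Q \notin H$
we have $s(P,Q) = t(\phi P)$. Averaging over a coset of $H$ gives
$u(P) = t(\phi P)$, and then $u(P + Q) = u(Q)$. We may thus define $h$ on
$M/H$ by $h(0) = 0$ and $h = (u+1)/2$ elsewhere. Since $s(P,Q) = \pm 1$
when $P,Q,P+Q \notin H$, we have
\[ h(P) + h(Q) - h(P+Q) \in \{0,1\} \quad \text{ for all } P,Q \in M/H. \]
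For $P \ne 0$ both values occur, at $Q = 0$ and $Q = -P$. Averaging over
$Q$ gives $0 < h(P) < 1$. So $h$ embeds $M/H$ in $\Q/\Z$. Both $H$ and
$M/H$ are now cyclic, necessarily of order $N$, and $u$ is determined by
$H$ and the isomorphisms $H \isom \mu_N$ and $M/H \isom \frac1N \Z/\Z$.
The nodal solutions therefore form at most one orbit under
$\operatorname{Aut}(M)$.

The union of the $C_{\eps'}$ is stable under $\operatorname{Aut}(M)$. It
is not closed, since $j(E')$ is a non-constant regular function on each
component. Its closure is therefore the whole zero set of~\eqref{quad}.
Finally, suppose that a point $u$ of this set satisfies~\eqref{lin} for
both $\eps$ and $m\eps$. Then $u(mP) = u(P)$, and so
$\phi(mP) = \phi(P)$, for all $P$. Since $H$ contains a point of order
$N$ we have $m = 1$. So \eqref{lin} and \eqref{quad} define exactly the
closure of $C_\eps$.
\end{proof}

\section{Representations of $\SL_2(\Z/N\Z)$}
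\label{sec:reps}

Let $\Gt = \GL_2(\Z/N\Z)$ and $U = \mat1101$. We write $\len W$ for the
number of irreducible constituents of a representation $W$ of $G$, counted
with multiplicity, and $\langle~,~\rangle$ for the inner product of
characters of $G$. We use the anti-involution
$\iota \mat abcd = \mat dbca$, and the identity
\begin{equation}
\label{iota}
\iota(g) = U^\beta g U^{-\beta} \quad \text{ if $g = \mat abcd$ and }
d - a = \beta c.
\end{equation}

The first two lemmas are applications of Gelfand's trick. For results of
this kind see \cite{Cas}, \cite{Ne}, \cite{KN}, \cite{PS}. We include
proofs, since we need to allow the prime $2$.

\begin{Lemma}
\label{lem:mult1}
Each $g \in \GL_2(\Q_p)$ is $\SL_2(\Z_p)$-conjugate to $\iota(g)$. Each
irreducible admissible representation $\pi$ of $\GL_2(\Q_p)$ is
multiplicity free on $\SL_2(\Z_p)$.
\end{Lemma}

\begin{proof}
If $g$ is not scalar then, after subtracting a scalar and rescaling, it
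is integral and not scalar mod $p$. After conjugating we may assume that
$c$ is a unit, and then \eqref{iota} applies. So $\iota$ fixes every
element of the Hecke algebra of $\GL_2(\Q_p)$ that is invariant under
conjugation by $\SL_2(\Z_p)$. These elements therefore commute. If $K$ is
a principal congruence subgroup, then the Hecke algebra of level $K$
surjects onto $\End(\pi^K)$. Taking invariants shows that
$\End_{\SL_2(\Z_p)}(\pi^K)$ is commutative.
\end{proof}

\begin{Lemma}
\label{lem:whit}
Let $\Sigma$ be an irreducible representation of $\Gt$, and let $M$ be the
order of $U$ on $\Sigma$. Then a twist of $\Sigma$ by a character of the
determinant factors through $\GL_2(\Z/M\Z)$. Every primitive $M$th root
of unity is a simple eigenvalue of $U$ on $\Sigma$, and at least one of
them occurs on each $G$-constituent of $\Sigma$.
\end{Lemma}

\begin{proof}
The conjugates of $\mat0100$ span ${\mathfrak{sl}}_2(\F_p)$, and those of
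$U$ generate $\SL_2(\F_p)$. So the kernel of $G \to \SL_2(\Z/M\Z)$ is the
normal closure of $U^M$, and acts trivially. The kernel of
$\Gt \to \GL_2(\Z/M\Z)$ then acts by scalars, through the determinant.
This proves the first claim, and we may assume that $N = M$.

The $G$-constituents of $\Sigma$ are conjugate under diagonal matrices,
so $U$ has order $M$ on each. Each is a tensor product over the primes
dividing $M$, and so has an eigenvalue of order $M$. Conjugating by
diagonal matrices shows that every such eigenvalue occurs in $\Sigma$.

Let $\xi$ be a faithful character of $\Z/M\Z$. It remains to show that
the functions on $\Gt$ with
$f(U^\beta g U^\gamma) = \xi(\beta + \gamma) f(g)$ commute under
convolution. We check that they are fixed by $\iota$. If $c$ divides
$d - a$ then $f(\iota g) = f(g)$ by~\eqref{iota}. Otherwise there exists
$\beta$ with $\beta c = 0$ and $\xi(\beta a) \ne \xi(\beta d)$. Then
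$U^{\beta a} g = g U^{\beta d}$, so $f(g) = 0$, and likewise
$f(\iota g) = 0$.
\end{proof}

We call $M$ the {\em level} of $\Sigma$. Let $\tau$ be conjugation by
$\diag(1,-1)$. On $G$ we have $\tau(g) = \iota(g)^{-1}$. So by
Lemma~\ref{lem:mult1}, twisting a representation of $G$ by $\tau$ gives
its dual. The next lemma evaluates a twisted Frobenius-Schur indicator,
in the sense of \cite{KM}.

\begin{Lemma}
\label{lem:FS}
If $\sigma$ is an irreducible representation of $G$, then the tensors in
$\sigma \otimes \sigma$ fixed by all $(g,\tau g)$ form a line, and are
symmetric. For every representation $W$ of $G$ we have
\[ \len W = \frac{1}{|G|} \sum_{x \in \Gt, \, \det x = -1}
   \tr(x^2 \mid W). \]
\end{Lemma}

\begin{proof}
By Schur's lemma the fixed tensors are the multiples of one
non-degenerate tensor, which is either symmetric or alternating. It is
fixed by $(U,U^{-1})$, and so pairs each eigenspace of $U$ with itself.
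By Lemma~\ref{lem:whit} one of these eigenspaces is a line, so the
tensor is symmetric. The trace of the interchange of factors on the
fixed line is thus $1$. This trace is also
$|G|^{-1} \sum_g \tr(g \, \tau(g) \mid \sigma)$, and
$g \, \tau(g) = x^2$ for $x = g \diag(1,-1)$.
\end{proof}

\section{Computing the ranks and Picard numbers}
\label{sec:pic}

Let $X/\Q$ be the compactified moduli space of elliptic curves with a
basis for the $N$-torsion. Its geometric components $X_u$ are indexed, via
the Weil pairing, by $u \in (\Z/N\Z)^\times$. The group $\Gt$ permutes
them through the determinant, and $\Gal(\Qbar/\Q)$ through the
cyclotomic character. The surfaces $Z(N,\eps)$, with their
$\Q$-structures, are the components of $(X \times X)/\Gt$. Thus
$Z(N,\eps) = (X_1 \times X_\eps)/G$ over $\Qbar$.

Fix an isomorphism $\Qbar_\ell \isom \C$. Let $J_u$ be the Jacobian of
$X_u$, let $H_u = H^1(X_u,\C)$, and let $V_u = H_u^{1,0}$. We label the
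components so that $V_1 = S_2(\Gamma(N))$ with $U$ acting as
$z \mapsto z+1$. We use the following standard facts.
\begin{itemize}
\item[(a)] (Eichler, Shimura, Deligne; see \cite{Car}.) Let
$K_N \subset \GL_2(\widehat{\Z})$ be the principal congruence subgroup.
Then
\[ H := \textstyle\bigoplus_u H_u = \bigoplus_\pi \pi^{K_N} \otimes W_\pi. \]
Here $\pi$ runs over the representations of $\GL_2({\mathbb A}_f)$
attached to weight $2$ newforms. The $W_\pi$ are distinct irreducible
$2$-dimensional Galois representations, and twists of $\pi$ by Dirichlet
characters correspond to twists of $W_\pi$.
\item[(b)] (Ribet \cite[\S 4]{Ri}.) If $W_\pi \otimes \chi \isom W_\pi$
with $\chi \ne 1$, then $\chi$ is unique and equal to some $\chi_D$. We
then say that $\pi$ has CM by $D$. Otherwise $W_\pi$ is irreducible on
every open subgroup.
\item[(c)] (Shimura \cite{Sh}.) The abelian variety attached to a weight
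$2$ newform with CM by $D$ is isogenous over $\Qbar$ to a power of an
elliptic curve with CM by $\Q(\sqrt{D})$.
\end{itemize}

By a {\em block} we mean a subspace $\Sigma \otimes W_\pi$ of $H$, where
$\Sigma \subset \pi^{K_N}$ is irreducible for $\Gt$. By
Lemma~\ref{lem:mult1}, $\pi$ is multiplicity free on
$\SL_2(\widehat{\Z})$. The blocks are therefore pairwise non-isomorphic,
and are the only irreducible submodules of $H$ for
$\Gt \times \Gal(\Qbar/\Q)$. Each is the sum of its parts of type $(1,0)$
and $(0,1)$, both isomorphic to $\Sigma$.

For $\chi$ a character of $(\Z/N\Z)^\times$, let $I_\chi$ act on $H_u$ as
multiplication by $\chi(u)$. Conjugation by $I_\chi$ twists the actions
of $\Gt$ and $\Gal(\Qbar/\Q)$ by $\chi^{\pm 1}$, so the $I_\chi$ permute
the blocks. The sum of the blocks in an orbit $\omega$ is stable under
all $I_\chi$, and so has the form $\bigoplus_u H_u^\omega$. Let
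$V_u^\omega = H_u^\omega \cap V_u$.

\begin{Lemma}
\label{lem:blocks}
Let $\omega$ be the orbit of $B = \Sigma \otimes W_\pi$, and let $M$ be
the level of $\Sigma$.
\begin{enumerate}
\item If $\pi$ does not have CM then $B$ has trivial stabiliser. We have
$H_u^\omega \isom B$ as modules for
$G \times \Gal(\Qbar/\Q(\mu_N))$, and $V_u^\omega \isom \Sigma$.
\item If $\pi$ has CM by $D$ then $D \mid M$, and $B$ has stabiliser
$\{1,\chi_D\}$. The $G$-module $V_u^\omega$ depends only on $\chi_D(u)$,
and $V_1^\omega \oplus V_{-1}^\omega \isom \Sigma$. For $n$ prime to $M$,
the eigenvalue $e^{2\pi i n/M}$ of $U$ occurs in $V_1^\omega$ if and only
if $\chi_D(n) = 1$.
\item A block $\Sigma' \otimes W_{\pi'}$ belongs to $\omega$ if and only
if $\pi'$ is a twist of $\pi$ and
$\langle \Sigma,\Sigma' \rangle \ne 0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
We start with (iii), where the conditions are clearly necessary. If
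$\pi' = \pi \otimes \chi$, then $\Sigma \otimes \chi$ and $\Sigma'$ are
irreducible $\GL_2(\widehat{\Z})$-submodules of $\pi'$. They share an
$\SL_2(\widehat{\Z})$-constituent, and so are equal. Hence $\chi$ is
defined mod $N$. One of $I_\chi^{\pm 1} B$ is a block for $\pi'$, and by
the same reasoning it equals $\Sigma' \otimes W_{\pi'}$.

Together with (b), this argument gives the stabilisers. In the CM case it
shows that $\Sigma \otimes \chi_D \isom \Sigma$, so $D \mid M$ by
Lemma~\ref{lem:whit}. The projection $B \to H_u^\omega$ is surjective,
and $\dim H_u^\omega = |\omega| \dim B/\varphi(N)$. So in case (i) it is
an isomorphism. In case (ii) the two eigenspaces of $I_{\chi_D}$ on $B$
are interchanged by $\diag(1,-1)$, and the projection identifies
$H_u^\omega$ with the eigenspace for $\chi_D(u)$.

Finally, in case (ii), let $f = \sum a_m e^{2 \pi i m z/M} \in V_1^\omega$
have eigenvalue $e^{2 \pi i n/M}$, so that only $m \equiv n \pmod{M}$
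occur. Then $f(Mz)$ is a linear combination of forms $g(dz)$, where $g$
is a newform with CM by $D$ and level dividing $M^2/d$. Since $m$ is prime
to $M$, only $d = 1$ contributes to $a_m$. So $a_m \ne 0$ implies
$\chi_D(n) = \chi_D(m) = 1$. Twisting by $\tau$, the eigenvalues on
$V_{-1}^\omega$ have $\chi_D(n) = -1$. By Lemma~\ref{lem:whit} every $n$
prime to $M$ occurs in one of these two spaces.
\end{proof}

We write $V_u = V_u^0 \oplus \bigoplus_{D \mid N} V_u^D$, where $V_u^0$
collects the orbits without CM and $V_u^D$ those with CM by $D$. Thus
$\la(N) = \len V_1^0$. The last part of Lemma~\ref{lem:blocks}(ii), with
Lemma~\ref{lem:whit}, shows that
\begin{equation}
\label{disjoint}
\langle V_1^D, V_{-1}^D \rangle = 0.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Let $r$ be the rank of $\Hom_G(J_1,J_\eps)$ over $\Qbar$. The number
$h^{1,1} - \rho$ is a birational invariant, and resolving quotient
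singularities only adds algebraic classes to $H^2$. The K\"unneth formula
therefore gives
\begin{equation}
\label{kunneth}
h^{1,1} - \rho = 2 \langle V_1,V_\eps \rangle - r, \qquad
p_g(N,\eps) = \dim (V_1 \otimes V_\eps)^G
 = \langle V_1, V_{-\eps} \rangle.
\end{equation}

Up to isogeny $J_u$ is the product of a part without CM and one part for
each $D$. By (b) and (c) there are no non-zero maps between parts of
different kinds. By (c) the parts with CM by $D$ contribute
$2 \langle V_1^D,V_\eps^D \rangle$ to $r$.

By Faltings' isogeny theorem \cite{Fa}, the parts without CM contribute
the dimension of the space of $G$-maps between their first cohomology
groups that commute with some open subgroup of $\Gal(\Qbar/\Q)$. If
$W_\pi$ and $W_{\pi'}$ become isomorphic on an open normal subgroup, then
by (b) and Schur's lemma they are twists of each other. So by
Lemma~\ref{lem:blocks}(iii) there are no such maps between different
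orbits. By Lemma~\ref{lem:blocks}(i) each orbit contributes
$\dim \End_G(\Sigma)$, and by Lemma~\ref{lem:mult1} this is
$\len \Sigma$. Therefore
\begin{equation}
\label{r}
r = \la(N) + 2 \textstyle\sum_D \langle V_1^D,V_\eps^D \rangle.
\end{equation}

(i) The difference
$\langle V_1,V_\eps \rangle - \sum_D \langle V_1^D,V_\eps^D \rangle$ is
the sum of the terms $\langle V_1^A,V_\eps^{A'} \rangle$ with
$A = A' = 0$ or $A \ne A'$. Put $\chi_0 = 1$. For each such term we can
choose $u$ with $\chi_A(u) = 1$ and $\chi_{A'}(u) = \chi_{A'}(\eps)$.
Conjugating by a matrix of determinant $u$, and using
Lemma~\ref{lem:blocks}, we obtain
\[ \langle V_1^A,V_\eps^{A'} \rangle
 = \langle V_u^A,V_{u\eps}^{A'} \rangle
 = \langle V_1^A,V_1^{A'} \rangle. \]
So the difference is independent of $\eps$. By \eqref{disjoint} and
\eqref{kunneth} its value at $\eps = -1$ is $p_g(N,1)$. Now
\eqref{kunneth} and \eqref{r} give $h^{1,1} - \rho = 2p_g(N,1) - \la(N)$.

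(ii) A point of $J(\Qbar(T))$ is a $G$-equivariant morphism
$X_1 \to J_\eps$. Only finitely many of these are constant, since
$X_\eps/G$ has genus $0$. Hence
$J(\Qbar(T)) \otimes \Q = \Hom_G(J_1,J_\eps) \otimes \Q$. The formula
follows from (i) and \eqref{kunneth}.

(iii) We take Galois invariants in the proof of (ii). By \cite{Fa} the
rank is the dimension of the space of endomorphisms $f$ of $H$ that
commute with $\Gt \times \Gal(\Qbar/\Q)$ and send each $H_u$ to
$H_{u\eps}$. The first condition says that $f$ is a scalar on each block.
The second says that $I_\chi f I_\chi^{-1} = \chi(\eps) f$ for all $\chi$.
So the rank is the number of orbits whose stabiliser consists of
characters with $\chi(\eps) = 1$.

By Lemmas~\ref{lem:whit} and~\ref{lem:blocks}, if $\omega$ has level $M$
then $e^{2 \pi i \eps/M}$ occurs in $V_1^\omega$ once when $\omega$ is
such an orbit, and otherwise not at all. The rank is therefore
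\[ \sum_{M \mid N} \dim \{ f \in S_2(\Gamma(M)) :
   f(z+1) = e^{2 \pi i \eps/M} f(z) \}. \]
The summand is zero for $M \le 4$. For $M \ge 5$ it counts cusp forms
on $\Gamma_1(M)$ with character $\mat abcd \mapsto e^{2 \pi i \eps b/M}$.
This group has index $\mu = \frac12 M^2 \prod_{p \mid M}(1 - p^{-2})$ in
$\operatorname{PSL}_2(\Z)$, no elliptic points and no irregular cusps.
Its cusps are the pairs $\pm(a,c)$ with $c \in \Z/M\Z$ and
$a \in (\Z/d\Z)^\times$, where $d = \gcd(c,M)$. The standard generator of
the stabiliser has upper right entry $a^2M/d$. So the least permitted
order of vanishing there is $x = \langle \eps a^2/d \rangle$. This is
less than $1$ at $\infty$, so the line bundle has degree greater than
$2g-2$. Riemann-Roch gives the dimension
$\mu/12 + \sum_{\rm cusps} (\frac12 - x)$, as required.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
(i) Since $V_1^0 \isom V_{-1}^0$ we have
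$\la(N) \le \langle V_1^0,V_{-1}^0 \rangle \le p_g(N,1)$. So
$p_g(N,1) \le h^{1,1} - \rho \le 2 p_g(N,1)$. By \cite{KS} we have
$p_g(N,1) = 0$ exactly when $N \le 8$.

(ii) Modulo divisor classes, an algebraic correspondence identifies
$H^2(S)(1)$ with $\Hom_G(H_1,H_\eps)$. This correspondence specialises
mod $p$. Let $\Phi$ be a sufficiently divisible power of Frobenius. By
Tate \cite{Ta}, $\Phi$ is semisimple on $H$, and the maps commuting with
it are spanned by algebraic classes. Hence
\[ \rho_p - \rho = \dim \Hom_G(H_1,H_\eps)^\Phi - r. \]
The centraliser of $\Phi$ in $\End(W_\pi)$ has dimension at least $2$. So
each orbit without CM now contributes at least $2 \len \Sigma$, and this
proves the inequality.

Let $p \equiv 1 \pmod{N}$. The elliptic curves in (c) are then ordinary
at $p$, and no new maps appear among them. So equality can only fail if,
for some $\pi$ without CM, an eigenvalue of Frobenius on $W_\pi$ is a
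root of unity times either the other eigenvalue, or an eigenvalue on
$W_{\pi'}$ with $\pi'$ not a twist of $\pi$. This root of unity has
degree, and hence order, bounded in terms of $N$. By (b) the Zariski
closure of the image of Galois in $\GL(W_\pi)$ contains $\SL(W_\pi)$. By
Goursat's lemma the closure in $\GL(W_\pi) \times \GL(W_{\pi'})$ contains
$\SL(W_\pi) \times 1$. Each of the finitely many conditions therefore
defines a nowhere dense Zariski closed subset, stable under conjugation.
By the Chebotarev density theorem \cite{Se} these conditions hold for a
set of primes of density zero.

(iii) The Humbert surface is birational to the quotient of $Z(N,-1)$ by
the involution exchanging $E$ and $E'$; see \cite[Section 1]{Fr3}. We
identify $X_{-1}$ with $X_1$ by $\diag(1,-1)$. Then $G$ acts on
$X_1 \times X_1$ by $(g,\tau g)$, and the involution acts on
$H_1 \otimes H_1$ by $v \otimes w \mapsto -w \otimes v$. It exchanges the
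two summands of type $(1,1)$, so the invariant classes of this type span
a space of dimension $\langle V_1,V_{-1} \rangle = p_g(N,1)$.

By \eqref{disjoint} and \eqref{r} we have $r = \la(N)$. The algebraic
classes have one basis vector for each irreducible
$\sigma \otimes W_\pi \subset H_1^\omega$ with $\omega$ not of CM type.
It is the product of the fixed tensor in $\sigma \otimes \sigma$ and a
generator of $\wedge^2 W_\pi$. By Lemma~\ref{lem:FS} all these classes
are invariant under the involution.
\end{proof}

\section{Computing $\la(N)$}
\label{sec:la}

We have $\la(N) = \len V_1 - \sum_{D \mid N} \len V_1^D$, and we compute
each term using Lemma~\ref{lem:FS}. Throughout, $x$ is a matrix of
determinant $-1$ and trace $t$, so that $x^2 = 1 + tx$.

We first record the distribution of $t$ when $x \in \GL_2(\Z_p)$ is
chosen according to Haar measure. Let $v$ be the $p$-adic valuation. We
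say that $x$ has {\em type II} if it is scalar mod $p$, and {\em type I}
otherwise. The map $(\tr,\det)$ is smooth at non-scalar matrices. So on
the matrices of type I, $t$ is uniformly distributed within each class
mod $p$. For $p$ odd, $p \mid t$ if and only if $x$ is conjugate to
$\diag(1,-1)$ mod $p$, and this has probability $1/(p-1)$. For $p = 2$
the probabilities are as follows.
\begin{equation}
\label{prob}
\begin{array}{c|c|c|c}
\text{I}, \, v(t) = 0 & \text{I}, \, v(t) = j \ge 1 &
\text{II}, \, v(t) = 2 & \text{II}, \, v(t) = j \ge 3 \\ \hline
1/3 & 2^{-j-1} & 1/24 & 2^{-j-1}
\end{array}
\end{equation}
Indeed type II has probability $1/6$, and then $x = 1 + 2y$ with $\tr y$
odd and $t = -4 \det y$. Six of the eight possibilities for $y$ mod $2$
have even determinant, and none is scalar. In all cases, for $j \ge 1$,
\begin{equation}
\label{prob2}
\operatorname{Prob}(v(t) \ge j) = \psi(p^j)/(p^{2j} - p^{2j-2}).
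\end{equation}

For $g \in G$ let $\Theta(g)$ be the number of $x \in \Gt$ with
$\det x = -1$ and $x^2 = g$. The equation $tx = U^b - 1$ forces $t = 0$
and $b = 0$. So by~\eqref{prob2},
\begin{equation}
\label{theta1}
\textstyle\sum_b \Theta(U^b) = \Theta(1) = N \psi(N).
\end{equation}
If $g \not\equiv 1 \pmod{p}$ for all $p \mid N$, then $t$ must be a unit
and $x = (g-1)/t$. For such $g$ we obtain
\begin{equation}
\label{theta2}
\Theta(g) = \nu_{2 - \tr g}(N).
\end{equation}

\begin{Lemma}
\label{lem:total}
We have
\[ \len V_1 = 1 + \frac{(N-6)\psi(N)}{24} - c(N) \nu_1(N')
 - \frac{\nu_2(N)}{4} - \frac{\nu_3(N)}{6}. \]
\end{Lemma}

\begin{proof}
The stabilisers in $G$ of points above $j = 1728,0,\infty$ are cyclic
groups $C_4$, $C_6$ and the group $\langle -1,U \rangle$. Lifting a
triangulation of the $j$-line shows that, as virtual representations,
\[ H_1 = 2\,\C + \C[G/\{\pm 1\}] - \C[G/C_4] - \C[G/C_6]
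   - \C[G/\langle -1,U \rangle]. \]
By Lemma~\ref{lem:FS} the length of $\C[G/C]$ is the mean of $\Theta$ on
$C$. Put $\Theta' = N^{-1} \sum_b \Theta(-U^b)$. By \eqref{theta1} and
\eqref{theta2},
\[ 2 \len V_1 = 2 + \frac{N\psi(N) + \Theta(-1)}{12} - \frac{\nu_2(N)}{2}
 - \frac{\nu_1(N) + \nu_3(N)}{3} - \frac{\psi(N) + \Theta'}{2}. \]
Both $\Theta(-1)$ and $\Theta'$ are multiplicative in $N$. For $N$ odd
both equal $\nu_1(N)$, by~\eqref{theta2}. For $N = 2$ they are $4$ and
$2$, by~\eqref{theta1}. For $N = 4$ the equation $tx = -1 - U^b$ has
exactly four solutions, namely $b = 2$ and $x = \mat{a}{b'}{2}{a}$ with
$a,b'$ odd. So the values are $0$ and $1$. None of these solutions lifts
mod $8$, as we see from the lower left entry. Substituting these values
gives the lemma.
\end{proof}

Now fix $D \mid N$, and let $K = \Q(\sqrt{D})$ have ring of integers
$\OO$. Let $K^1$ be the norm one torus, and $\OO_p^1$ the group of norm
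one units in $\OO_p = \OO \otimes \Z_p$. The representations $\pi$ with
CM by $D$ correspond bijectively to the Hecke characters of $K$ of a
fixed infinity type. Twisting $\pi$ multiplies the Hecke character by a
character factoring through the norm. So, by restriction, the twist
classes correspond bijectively to the characters $\theta$ of
$K^1({\mathbb A})/K^1(\Q)$ with $\theta_\infty(z) = z$.

The restriction of $\pi_p$ to $\SL_2(\Z_p)$ depends only on
$\theta_p = \theta|_{\OO_p^1}$, and is unchanged on inverting $\theta_p$.
We call it $\pi(\theta_p)$; it is described below. For $q = p^n \,\|\, N$
let $\Gamma(q) \subset \SL_2(\Z_p)$ be the principal congruence subgroup.
For $\zeta \in \OO^\times$ put
\[ L_p(\zeta) = \frac{1}{e_p} \sum_{\theta_p} \theta_p(\zeta)
   \len \pi(\theta_p)^{\Gamma(q)}, \]
where $e_p$ is the ramification index of $p$ in $K$. We have
$L_p(\zeta) = L_p(\zeta^{-1})$. If $p \nmid N$ then only $\theta_p = 1$
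contributes, and $L_p(\zeta) = 1$.

\begin{Lemma}
\label{lem:global}
We have $\len V_1^D = (h_D/w_D) \sum_{\zeta \in \OO^\times} \zeta
\prod_{p \mid N} L_p(\zeta)$.
\end{Lemma}

\begin{proof}
By Lemmas~\ref{lem:whit} and~\ref{lem:blocks}(iii), the orbits belonging
to the twist class of $\pi$ correspond to those irreducible
$\GL_2(\widehat{\Z})$-submodules of $\pi$ on which $\SL_2(\widehat{\Z})$
acts through $G$. By Lemma~\ref{lem:blocks}(ii) the twist class therefore
contributes $\frac12 \prod_p \len \pi(\theta_p)^{\Gamma(q)}$.

A character $(\theta_p)$ of $\prod_p \OO_p^1$ comes from some $\theta$ if
and only if $\zeta \prod_p \theta_p(\zeta) = 1$ for all
$\zeta \in \OO^\times$. The number of such $\theta$ is then the order of
$K^1({\mathbb A}_f)/K^1(\Q) \prod_p \OO_p^1$. This is the group of ideal
classes of the form ${\mathfrak a}/\overline{\mathfrak a}$, which by genus
theory has order $2h_D/\prod_p e_p$. The lemma follows by orthogonality
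of characters of $\OO^\times$.
\end{proof}

\begin{Proposition}
\label{prop:local}
Let $q = p^n \,\|\, N$ with $n \ge 1$.
\begin{enumerate}
\item We have $L_p(1) = a_D(q)$.
\item If $p$ is odd, $p \mid D$ and $\zeta \ne 1$, then $L_p(\zeta)$ is
$2$ if $\zeta$ has order $3$, and is $0$ otherwise.
\item Suppose that $\zeta$ has order $3$, or that $(D,\zeta) = (-4,-1)$.
If $p \nmid D$ then $L_p(\zeta)$ is the number of square roots of $1$ mod
$q$.
\item If $D = -8$ then $L_2(-1) = 0$. If $D = -4$ then $L_2(-1)$ is $2$
for $n \le 3$, and $4$ for $n \ge 4$.
\end{enumerate}
\end{Proposition}

Granting this, the sum in Lemma~\ref{lem:global} is $a_D(N) - b_D(N)$.
Indeed the terms with $\zeta = \pm i$ cancel, and the two primitive cube
roots of unity sum to $-1$. With Lemma~\ref{lem:total} this proves
Theorem~\ref{thm3}. The rest of the paper is the proof of
Proposition~\ref{prop:local}.

\Case{$p$ split}
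Here $\pi_p$ is a principal series, and the sum of the
$\pi(\theta_p)^{\Gamma(q)}$ is $\C[\SL_2(\Z/q\Z)/\langle U \rangle]$, with
$\OO_p^1 = \Z_p^\times$ acting on the right by diagonal matrices. By
Lemma~\ref{lem:FS},
\[ L_p(\zeta) = q^{-1} \textstyle\sum_{b \bmod q}
   \Theta(\diag(\zeta,\zeta^{-1}) U^b). \]
By \eqref{theta1} this is $\psi(q)$ when $\zeta = 1$. In the cases in
(iii), $p$ is odd and \eqref{theta2} gives $\nu_3(q) = 2$ or
$\nu_4(q) = 2$.

\medskip

For the remaining cases, let $\chi$ be the quadratic character of
$\Q_p^\times$ attached to the field $K_p$, and put $\delta = v(D)$. Let
$e$ be a character of $\Q_p$ with kernel $\Z_p$. By
\cite[\S 1 and Theorem 4.6]{JL}, $\pi(\theta_p)$ is the
$\theta_p$-eigenspace of $\OO_p^1$ in the sum of two Weil
representations. These act on Schwartz functions on $K_p$, and belong to
the forms $Q = a \Nm$ for the two classes
$a \in \Q_p^\times/\Nm K_p^\times$. The matrix $\mat1\beta01$ multiplies a
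function by $e(\beta Q)$, and $\mat10\gamma1$ multiplies its Fourier
transform by $e(-\gamma Q)$. For a unit $\alpha$, the matrix
$\diag(\alpha,\alpha^{-1})$ sends $f(z)$ to $\chi(\alpha) f(\alpha z)$.

The $\Gamma(q)$-invariants are thus the functions supported on the
lattice $\{z : qQ(z) \in \Z_p\}$ and periodic under its dual. After
rescaling, they are the functions on
\[ A = \OO_p/p^m {\mathfrak d}^{-1}, \quad \text{ with } \quad
   Q = (\text{unit}) \cdot p^{-m} \Nm, \quad |A| = p^{2m - \delta}, \]
where $\mathfrak d$ is the different. If $p$ is inert then the two forms
give $m = n$ and $m = n-1$. If $p$ is ramified then both give
$m = n \ge \delta$. Let $I_m(\zeta)$ be the mean over $x$ of
$\tr(\zeta x^2 \mid \C[A])$. We shall see that it does not depend on the
unit. By Lemma~\ref{lem:FS} we have $L_p = I_n + I_{n-1}$ if $p$ is inert,
and $L_p = I_n$ if $p$ is ramified.

Put $B(z,y) = Q(z+y) - Q(z) - Q(y)$. If
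$x^2 = \mat10\gamma1 \diag(\alpha,\alpha^{-1}) \mat1\beta01$ then the
formulae above give
\begin{equation}
\label{trace}
\tr(\zeta x^2) = \frac{\chi(\alpha)}{|A|} \sum_{y,z \in A}
e\big( \alpha^2 \beta Q(z) + B((\alpha\zeta - 1)z,y) - \gamma Q(y) \big).
\end{equation}
If $x$ has type I then it is $\SL_2(\Z_p)$-conjugate to $\mat{0}{1/c}{c}{t}$
for some unit $c$, and $(\alpha,\beta,\gamma) = (1,t/c,ct)$. If
$x = \mat abcd$ has type II then
\[ \alpha = 1 + ta = a^2 + bc, \qquad \beta = tb/\alpha, \qquad
   \gamma = tc/\alpha. \]
For odd $p$, type II requires $p \equiv 1 \pmod 4$, and then
$\alpha \equiv -1 \pmod{p}$.

We need two kinds of Gauss sum. The first is the classical sum
$\GG(b) = \sum_{z \in A} e(bQ(z))$. It satisfies $|\GG(1)|^2 = |A|$ and
\begin{equation}
\label{G1}
\GG(b) = \begin{cases}
\chi(b) p^{v(b)} \GG(1) & \text{if } v(b) \le m - \delta, \\
0 & \text{if } m - \delta < v(b) < m, \\
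|A| & \text{if } v(b) \ge m.
\end{cases}
\end{equation}
If $p$ is inert then $\GG(1) = (-p)^m$. For the second, let
$(f_1,f_2,f_3)$ be a binary quadratic form over $\Z_p$ with unit
discriminant, and let $\kappa \in \Z_p$. Then
\begin{equation}
\label{G2}
\frac{1}{|A|} \sum_{y,z \in A}
e\big( \kappa ( f_1 B(z,z) + f_2 B(z,y) + f_3 B(y,y) ) \big)
 = \pm |A[\kappa]|.
\end{equation}
The sign is $+$ if the form splits, as is clear for $(0,1,0)$. If $p = 2$
and the form does not split, then the sign is $(-1)^k$ where
$|\kappa A| = 2^k$. To see this we take the form to be $(1,1,1)$, and sum
over $(A/A[\kappa])^2$. This sum has absolute value $2^k$ by
non-degeneracy. It is rational since the form is equivalent to all its
unit multiples. It is $1$ mod $3$ since the automorphism of order $3$
fixes only $0$. So it equals $(-2)^k$.

For $\zeta = 1$ and type I, \eqref{trace} equals $|\GG(t/c)|^2/|A|$. For
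type II we use \eqref{G2} with $\kappa = t$ and the form
$(\alpha b/2, a, -c/2\alpha)$, which has discriminant $\alpha$. This
splits, and $\chi(\alpha) = 1$, unless $p = 2$ and $v(t) = 2$. In that
case $\alpha \equiv 5 \pmod 8$ and $\chi(\alpha) = (-1)^\delta$. We
conclude that
\begin{equation}
\label{trace1}
\tr(x^2) = \begin{cases}
0 & \text{for type I with } m - \delta < v(t) < m, \\
-8 & \text{for type II with $v(t) = 2$ and } m = \delta = 3, \\
p^{\min(2v(t),\,2m - \delta)} & \text{otherwise.}
\end{cases}
\end{equation}

\Case{$p$ inert}
By \eqref{prob2} and \eqref{trace1} we have
$I_m(1) = \sum_{j=0}^m \psi(p^j)$, which gives (i).

Let $\zeta$ be as in (iii), and $k = \Nm(\zeta - 1) \in \{3,4\}$. The
exponent in \eqref{trace} is $p^{-m}$ times a binary Hermitian form over
$\OO_p$, whose off-diagonal entry is a unit. (For $D = -4$ there is no
type II, since $p \equiv 3 \pmod{4}$.) Its determinant $\Delta$ is a unit
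for type II, and a unit times $t^2 + k$ for type I. Diagonalising the
form and using \eqref{G1} gives
$\tr(\zeta x^2) = (-p)^{\min(v(\Delta),m)}$. If $p$ is odd then $-k$ is a
non-residue, so $I_m(\zeta) = 1$. If $p = 2$ then $v(\Delta)$ is $2$ for
$t$ odd and $0$ for $t$ even. So
$I_m(\zeta) = \frac23 + \frac13 (-2)^{\min(2,m)}$, which is $1,0,2$ for
$m = 0$, $m = 1$, $m \ge 2$. This gives (iii).

\Case{$p$ odd and ramified}
By \eqref{prob2} and \eqref{trace1},
\[ I_m(1) = \textstyle\sum_{j=0}^{m-1} \psi(p^j) + p^{m-1}
   = 2(p^m - 1)/(p-1), \]
which gives (i). Each Weil representation therefore has $2p^{m-1}$
constituents on which $U$ has order $p^m$, for each $m \ge 1$, and it has
no fixed vectors. Let ${\mathfrak p}$ be the prime above $p$. The group
$\OO_p^1$ acts freely on the units of $A = \OO_p/{\mathfrak p}^{2m-1}$
through a quotient of order $2p^{m-1}$. On functions supported on these
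units, the eigenvalues of $U$ have order $p^m$. So every character of the
quotient accounts for at least one of the $2p^{m-1}$ constituents, and
hence for exactly one. It follows that $L_p(\zeta)$ is the sum of
$2p^{m-1}$ over those $m \le n$ with
$\zeta \equiv 1 \pmod{{\mathfrak p}^{2m-1}}$. This gives (ii).

\Case{$p = 2$ and ramified}
We use \eqref{prob} and \eqref{trace1}. Type I contributes
\[ \tfrac13 + \textstyle\sum_{j=1}^{n-\delta} 2^{j-1} + 2^{n-\delta}
   = 2^{n-\delta+1} - \tfrac23 \]
to $I_n(1)$. Type II contributes $\frac23$ if $n = \delta$. If
$n > \delta$ it contributes
\[ \tfrac23 + \sum_{j \ge 3} 2^{-j-1} 2^{\min(2j,\,2n-\delta)}
 = \begin{cases} \frac23 + 3 \cdot 2^{n-2} - 4 & \text{if } \delta = 2, \\
   \frac23 + 2^{n-1} - 4 & \text{if } \delta = 3. \end{cases} \]
Adding these contributions gives (i).

Finally let $\zeta = -1$. For type I, replacing $y$ by $y/c$ turns the
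exponent in \eqref{trace} into $c^{-1}(tQ(z) - 2B(z,y) - tQ(y))$. If
$v(t) \le 1$ then completing the square gives the trace
$\GG(t/c) \overline{\GG((t + 4/t)/c)}/|A|$, and we use \eqref{G1}. If
$v(t) \ge 2$ we use \eqref{G2} with $\kappa = 2/c$ and the form
$(t/4,-1,-t/4)$. For type II we have $8 \mid \beta,\gamma$ and
$v(\alpha + 1) = 1$, so \eqref{G2} applies with $\kappa = 2$ and a split
form. The results are as follows.
\[ \begin{array}{lcl}
x & \text{probability} & \tr(\zeta x^2) \\ \hline
\text{I}, \, v(t) = 0 & 1/3 & \chi(5) \\
\text{I}, \, v(t) = 1 & 1/4 &
   8 \chi(t^2 + 4) \text{ if $n \ge \delta + 2$, and otherwise } 0 \\
\text{I}, \, v(t) \ge 2 & 1/4 & 4 \chi(t^2 + 4) \\
\text{II}, \, v(t) = 2 & 1/24 & 4 \chi(5) \\
\text{II}, \, v(t) \ge 3 & 1/8 & 4
\end{array} \]
If $D = -4$ then all these values of $\chi$ are $1$. The mean is then $2$
for $n \le 3$, and $4$ for $n \ge 4$. If $D = -8$ then $\chi(5) = -1$, and
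$\chi(t^2 + 4)$ has mean zero in each of the second and third rows. The
mean is then $-\frac13 - \frac16 + \frac12 = 0$. This gives (iv), and
completes the proofs of Proposition~\ref{prop:local} and
Theorem~\ref{thm3}. \qed

\end{document}
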